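\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tr}{\operatorname{tr}}

\title[Self-shrinkers with constant norm of the second fundamental form]
{Self-shrinkers with constant norm of the second fundamental form: local rigidity and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X:M^n\to\RR^{n+1}$ be a connected self-shrinker, not necessarily complete, whose second fundamental form has constant squared norm $S$. We prove that if $M$ has at most three distinct principal curvatures, then $X(M)$ is an open part of a hyperplane or of a product $\SSS^k(\sqrt k)\times\RR^{n-k}$. For $n=3$ this removes completeness from the theorem of Fu--Yang and Guan--Zhao. For complete self-shrinkers that are bounded or have polynomial volume growth, we also show that $S>1$ implies $S>1.865$ in every dimension, and $S>2$ when $n\le109$.
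\end{abstract}
\maketitle

\section{Introduction}

Let $X:M^n\to\RR^{n+1}$ be an immersed hypersurface with local unit normal $\nu$. Define the shape operator by $\bar\nabla_v\nu=Av$, and put $H=\tr A$ and $S=|A|^2$. The hypersurface is a self-shrinker if
\[
H=\langle X,\nu\rangle .
\]
Such hypersurfaces move by homotheties under the mean curvature flow and model its singularities \cite{Huisken,CM}. The standard examples are the hyperplanes through the origin, with $S=0$, and the products $\SSS^k(\sqrt k)\times\RR^{n-k}$, $1\le k\le n$, with $S=1$. The following conjecture is due to Cheng and Wei; see \cite{CWY}.

\begin{conjecture}\label{conj}
Every complete self-shrinker in $\RR^{n+1}$ with constant $S$ is one of the standard examples.
\end{conjecture}

For $n=2$ it was proved by Ding--Xin \cite{DX} under polynomial volume growth and by Cheng--Ogata \cite{CO} in general. The case $n=3$ was settled independently by Fu--Yang \cite{FY} and Guan--Zhao \cite{GZ}. When $\tr A^3$ is also constant, Cheng--Li--Wei \cite{CLWf3} proved it for $n=4$, and for all $n$ under subexponential volume growth.

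In general dimension, the second gap problem of Cheng--Wei--Yano \cite{CWY} asks whether $S>1$ implies $S\ge2$. Cheng--Wei \cite{CW} excluded $1<S<10/7$ under polynomial volume growth, and Cheng--Li--Wei \cite{CLWgap} recently excluded $1<S\le8/5$ for all complete self-shrinkers. For proper self-shrinkers, Li--Zhao \cite{LZ} showed that the second gap would follow from a Yau-type conjecture on the first eigenvalue.

These results all assume completeness. For minimal hypersurfaces of $\SSS^4$, the corresponding local problem is Bryant's conjecture, recently treated by Qian--Tao \cite{QT}. For hypersurfaces with constant mean and scalar curvatures and three distinct principal curvatures, see Chang \cite{Chang} and the local results discussed in \cite{CCL}. Our main theorem is local and holds in every dimension.

\begin{theorem}\label{thm:main}
Let $X:M^n\to\RR^{n+1}$ be a connected self-shrinker with constant $S$, not necessarily complete. Suppose that there are at most three distinct principal curvatures at each point of some nonempty open subset of $M$. Then either $S=0$ and $X(M)$ is an open part of a hyperplane through the origin, or $S=1$ and, up to an orthogonal transformation, $X(M)$ is an open part of $\SSS^k(\sqrt k)\times\RR^{n-k}$ for some $1\le k\le n$.
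\end{theorem}

The hypothesis on the principal curvatures is automatic for $n\le3$. Thus the classification of \cite{FY,GZ} holds for an arbitrarily small piece of a self-shrinker in $\RR^4$. Our second result needs no such hypothesis.

\begin{theorem}\label{thm:gap}
Let $X:M^n\to\RR^{n+1}$ be a complete self-shrinker with constant $S>1$. Suppose that $X$ is bounded or that $M$ has polynomial volume growth. Then
\[
S>\frac{\sqrt{217}-11}{2}=1.865\ldots .
\]
If $n\le109$, then $S>2$.
\end{theorem}

\begin{remark}
We do not prove Conjecture~\ref{conj} in full. The first case left open is $n=4$ with four simple principal curvatures on a dense open set. The conjecture for proper immersions is asserted in the 2023 preprint \cite{Pre}. The later papers \cite{LZ,CLWf3} do not treat that case as settled, and we make no use of \cite{Pre}.
\end{remark}

Fu and Yang apply Omori's maximum principle to $|X|^2$ and exclude the resulting limit by an algebraic inequality. We keep their inequality, but replace $M$ by the space of all formal power series solutions with a given value of $S$. Bounded closed subsets of this space are compact, and an argument from real algebra shows that the maximum principle holds on it. For $n\ge4$, we show that a repeated principal curvature forces a splitting or a rotational symmetry, and then maximize the distance to the axis. Theorem~\ref{thm:gap} follows from a dimension reduction and an estimate at the maximum of $|X|$.

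Section~\ref{sec:pre} collects the basic identities. The maximum principle is proved in Section~\ref{sec:limit}, and the algebraic inequalities are given in Section~\ref{sec:alg}. Section~\ref{sec:rep} treats repeated principal curvatures. The theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

Let $S$ be constant. We write $h_{ij}$, $h_{ijk}$, $h_{ijkl}$ for the components of the second fundamental form $h$ and of $\nabla h$, $\nabla^2h$ in an orthonormal frame. By the Codazzi equation, the last two are symmetric in $i,j,k$. Put
\[
f=\tfrac12|X|^2,\qquad \cL=\Delta-\langle X,\nabla\,\cdot\,\rangle,\qquad C=S(S-1).
\]
The identities below are local and can be found in \cite{CW} and \cite[Sections 2--4]{FY}, where the normal is $-\nu$. We have $\nabla f=X^\top$ and
\begin{gather}
\nabla^2f=g-Hh,\qquad \cL h=(1-S)h,\label{eq:f}\\
\nabla H=AX^\top,\qquad \nabla^2H=\nabla_{X^\top}A+A-HA^2.\label{eq:H}
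\end{gather}
In a frame with $h_{ij}=\lambda_i\delta_{ij}$, the Ricci identity reads
\begin{equation}\label{eq:ricci}
h_{ijkl}-h_{ijlk}=\lambda_i\lambda_j(\lambda_i-\lambda_j)(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}).
\end{equation}
The constancy of $S=\sum_i\lambda_i^2$ gives
\begin{gather}
\sum_i\lambda_ih_{iik}=0,\qquad
\sum_i\lambda_ih_{iikl}=-\sum_{i,j}h_{ijk}h_{ijl},\qquad
\sum_{i,j,k}h_{ijk}^2=C,\label{eq:trace}\\
Q:=\sum_{i,j,k,l}h_{ijkl}^2=C(S-2)+\sum_{i,j,k}c_{ijk}h_{ijk}^2,\label{eq:B1}
\end{gather}
where $c_{ijk}=\lambda_i^2+\lambda_j^2+\lambda_k^2-2(\lambda_i\lambda_j+\lambda_j\lambda_k+\lambda_k\lambda_i)$. In particular, $S=0$ or $S\ge1$. For $n=3$ we also use the identity of \cite[Lemma 2.3]{FY}, whose proof is a local computation:
\begin{equation}\label{eq:B2}
\sum\lambda_lh_{ijkl}^2-3\sum h_{ijk}h_{abk}h_{ijab}
+\sum\bigl(3S\lambda_i+6\lambda_i^2\lambda_j-3\lambda_i^3-\tr A^3\bigr)h_{ijk}^2=0 .
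\end{equation}
Here each sum runs over all its indices.

\begin{lemma}\label{lem:H}
If $S>1$, then $H$ is not constant on any nonempty open set.
\end{lemma}

\begin{proof}
Otherwise $\cL H=(1-S)H$ gives $H=0$ on that set. By \eqref{eq:H} and \eqref{eq:trace}, we have $\langle A,\nabla^2H\rangle=S-H\tr A^3$. Hence $S=0$, a contradiction.
\end{proof}

\section{A limiting argument without completeness}\label{sec:limit}

Fix $n$, a number $S>1$, and a linear space $\mathfrak g$, possibly zero, of skew-symmetric endomorphisms of $\RR^{n+1}$. A \emph{formal solution} is the infinite jet, at a point $p$, of a smooth oriented hypersurface on which the functions
\begin{equation}\label{eq:system}
H-\langle X,\nu\rangle,\qquad |A|^2-S,\qquad \langle KX,\nu\rangle\quad(K\in\mathfrak g)
\end{equation}
vanish to infinite order at $p$. Let $\cZ=\cZ(n,S,\mathfrak g)$ be the set of formal solutions, with the topology of convergence of all finite jets. It is invariant under reversal of the normal.

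The identities of Section~\ref{sec:pre} are obtained by differentiating the equations. Hence they hold to infinite order at the base point of every formal solution. We regard $X$, $H$, $\nabla H$ and similar quantities as functions on $\cZ$ by evaluating them at the base point.

\begin{lemma}\label{lem:compact}
For each $k$, the function $|\nabla^kh|$ is bounded on $\cZ$. For each $R$, the set $\{\zeta\in\cZ:|X|\le R\}$ is compact.
\end{lemma}

\begin{proof}
Say that a tensor has order at most $k$ if it is given by a universal linear combination of contractions of products of $g,h,\dots,\nabla^kh$. For any tensor $T$, the Ricci identity gives, in the usual $*$ notation,
\[
\cL\nabla T-\nabla\cL T=\mathrm{Rm}*\nabla T+\nabla\mathrm{Rm}*T+\nabla^2f*\nabla T+(\iota_{\nabla f}\mathrm{Rm})*T .
\]
Here $\mathrm{Rm}=h*h$ and $\nabla^2f=g-Hh$, while $\iota_{\nabla f}\mathrm{Rm}=\nabla H*h$ by \eqref{eq:H}. Starting from $\cL h=(1-S)h$, we see by induction that $\cL\nabla^jh$ has order at most $j$. By the product rule, $\cL$ raises the order of any expression by at most one.

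We claim that $|\nabla^kh|^2$ equals an expression $P_k$ of order at most $k-1$. For $k=1$, take $P_1=C$. If the claim holds for $k$, then
\[
|\nabla^{k+1}h|^2=\tfrac12\cL P_k-\langle\nabla^kh,\cL\nabla^kh\rangle
\]
has order at most $k$. This proves the claim, and the bounds follow by induction from $|h|^2=S$.

Write a hypersurface as a graph over its tangent plane at $p$. Each Taylor coefficient of the graph is a universal polynomial in the components of the tensors $\nabla^kh(p)$, and is therefore bounded on $\cZ$. The conditions defining $\cZ$ are closed, so a diagonal argument gives compactness.
\end{proof}

A formal solution need not come from an actual solution near $p$, so the next statement is not elementary. The description of the ring $\mathcal R$ in its proof is a special case of Tressl's structure theorem \cite{Tressl}; for its use in constructing solutions over real closed fields, see \cite{Tressl2}. We include the argument.

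\begin{proposition}\label{prop:max}
Let $F$ be a polynomial in $H$ and the coordinates of $X$. If $F$ attains its maximum over $\cZ$ at $\zeta$, then $\nabla F=0$ and $\nabla^2F\le0$ at $\zeta$.
\end{proposition}

\begin{proof}
Write $\zeta$ as a graph
\[
X=X_0+\sum_ix_ie_i+u(x)\nu_0,\qquad u\in\RR[[x_1,\dots,x_n]],\quad u(0)=0,\quad Du(0)=0 .
\]
Put $u_\alpha=\partial^\alpha u$ and $w=(1+|Du|^2)^{1/2}\in\RR[[x]]$, with $w(0)=1$. After multiplication by powers of $w$, the functions \eqref{eq:system} become polynomials in $x,u,Du,D^2u$. The series $G=F-F(\zeta)$ is a polynomial in these variables and $1/w$.

Suppose that the conclusion fails. Then we can choose $e_1$ so that the first nonzero coefficient of $G(x_1,0,\dots,0)$ is positive. Order the monomials by the exponent of $x_n$, then by that of $x_{n-1}$, and so on. Call a series positive if its least monomial has a positive coefficient. This makes the fraction field of $\RR[[x]]$ an ordered field in which $G>0$ and $w>0$.

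Next, order the multi-indices $\alpha$ first by $|\alpha|$ and then lexicographically. Call $\alpha$ \emph{dependent} if $u_\alpha$ is algebraic over the field $\RR(x,u_\beta:\beta<\alpha)$. In that case, choose a nontrivial equation $P_\alpha(u_\alpha)=0$ of least degree with coefficients in $\RR[x,u_\beta:\beta<\alpha]$. Then $s_\alpha=P_\alpha'(u_\alpha)\ne0$. Applying $\partial^\gamma$ to the equation gives
\begin{equation}\label{eq:sep}
s_\alpha u_{\alpha+\gamma}\in\RR[x,u_\beta:\beta<\alpha+\gamma]\qquad(\gamma\ne0).
\end{equation}
By Dickson's lemma, there are finitely many dependent indices $\alpha_1,\dots,\alpha_d$ such that every dependent index has the form $\alpha_i+\gamma$. Take $N\ge\max\{2,|\alpha_1|,\dots,|\alpha_d|\}$, put $s=\prod_is_{\alpha_i}$, and consider the subrings
\[
\mathcal B=\RR[x,1/s,u_\alpha:|\alpha|\le N]\ \subset\ \mathcal R=\RR[x,1/s,u_\alpha:|\alpha|\ge0]
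\]
of the fraction field. By \eqref{eq:sep} and induction, $\mathcal R$ is generated over $\mathcal B$ by those $u_\alpha$ for which $|\alpha|>N$ and $\alpha$ is not dependent. These elements are algebraically independent over $\mathcal B$. Hence every homomorphism $\mathcal B\to\RR$ extends to $\mathcal R$.

The Artin--Lang theorem \cite[Theorem 4.1.2]{BCR} states that a finitely generated $\RR$-subalgebra of a real closed extension of $\RR$ admits an $\RR$-algebra homomorphism to $\RR$. Apply it to $\mathcal B[G^{\pm1/2},w^{\pm1/2}]$, taken in the real closure of our ordered field. We obtain a homomorphism $\phi$ with $\phi(G)>0$ and $\phi(w)>0$. Extend $\phi|_{\mathcal B}$ to a homomorphism $\psi:\mathcal R\to\RR$.

By Borel's lemma, there is a smooth function $v$ with $\partial^\alpha v(x^*)=\psi(u_\alpha)$ for all $\alpha$, where $x^*=\psi(x)$. Each total derivative of the polynomial form of \eqref{eq:system} vanishes in $\mathcal R$, so it vanishes for $v$ at $x^*$. Thus the graph of $v$ at $x^*$ defines an element $\zeta'\in\cZ$. Since $\phi(w)>0$, we have $\phi(w)=(1+|Dv(x^*)|^2)^{1/2}$. Therefore $F(\zeta')-F(\zeta)=\phi(G)>0$, a contradiction.
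\end{proof}

\begin{proposition}\label{prop:seq}
Suppose that $\cZ\ne\emptyset$. Let $\pi$ be an orthogonal projection of $\RR^{n+1}$, and put $r=|\pi X|$.
\begin{enumerate}
\item[(i)] If $r$ is unbounded on $\cZ$, there is a sequence in $\cZ$ along which $r\to\infty$ and
\[
\nabla H\to0,\qquad Ae\to0,\qquad\nabla_eh\to0,\qquad\text{where } e=X^\top/|X^\top| .
\]
\item[(ii)] If $r$ is bounded on $\cZ$, there is a sequence in $\cZ$ along which $r\to\sup_{\cZ}r$, $\nabla r^2\to0$ and $\nabla^2r^2\le o(1)g$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose formal solutions whose base points $X_j$ satisfy $|\pi X_j|\ge j^2$. Since $|H|\le\sqrt{nS}$, Lemma~\ref{lem:compact} shows that $H-j^{-2}|X-X_j|^2$ attains its maximum on $\cZ$, and that $|X-X_j|=O(j)$ at the maximum. Thus $r\to\infty$ at these maxima, and Proposition~\ref{prop:max} gives $|\nabla H|=O(1/j)$. As $|X^\perp|=|H|$ is bounded, $|X^\top|\to\infty$. By \eqref{eq:H} and Lemma~\ref{lem:compact}, both $AX^\top$ and $\nabla_{X^\top}h$ are bounded. This gives the other two limits.

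(ii) Let $\zeta_\varepsilon$ maximize $r^2-\varepsilon|X|^2$ on $\cZ$. Comparing with any fixed element of $\cZ$, we find that $r\to\sup r$ and $\varepsilon|X|^2\to0$ at $\zeta_\varepsilon$ as $\varepsilon\to0$. By Proposition~\ref{prop:max}, we have $|\nabla r^2|\le2\varepsilon|X|$ and $\nabla^2r^2\le2\varepsilon(g-Hh)$ at $\zeta_\varepsilon$.
\end{proof}

\section{Algebraic inequalities}\label{sec:alg}

An \emph{admissible array} consists of real numbers $\lambda_i,h_{ijk},h_{ijkl}$, symmetric in $i,j,k$, which satisfy $S=\sum_i\lambda_i^2>1$ and \eqref{eq:ricci}--\eqref{eq:B1}. By Lemma~\ref{lem:compact}, along any sequence in $\cZ$ these components subconverge, and the limit is an admissible array in any of its principal frames.

We call an admissible array \emph{extremal} if, with $H=\sum_i\lambda_i$,
\begin{equation}\label{eq:ext}
H>0,\qquad H\lambda_i\ge1,\qquad\sum_ih_{iik}=0,\qquad\sum_ih_{iikl}=(\lambda_k-H\lambda_k^2)\delta_{kl}.
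\end{equation}
By \eqref{eq:f} and \eqref{eq:H}, a formal solution with $\nabla f=0$ and $\nabla^2f\le0$ gives an extremal array for one choice of the normal.

\begin{proposition}[Fu--Yang]\label{prop:FY}
For $n=3$, no extremal array satisfies \eqref{eq:B2}.
\end{proposition}

If the $\lambda_i$ are not all equal, this is \cite[Proposition 4.1]{FY} with $\rho=1$: in the presence of \eqref{eq:B1}, the quantity $J$ shown there to be positive is the left side of \eqref{eq:B2}. If they are all equal, \eqref{eq:B1} gives $Q=-2C<0$. The proof in \cite{FY} uses exact computer arithmetic. No other step of the present paper does.

\begin{proposition}\label{prop:plane}
In any dimension, there is no admissible array such that $\lambda_1,\lambda_2\ge0$ and $h_{ijk}=0$ whenever one of the indices exceeds $2$.
\end{proposition}

\begin{proof}
Suppose that such an array exists. Put
\[
q_l=\sum_{i,j}h_{ijl}^2,\qquad \beta=\frac{q_1+3q_2}{C}=3-\frac{2q_1}C,\qquad
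\bar c=\frac1C\sum_{i,j,k}c_{ijk}h_{ijk}^2 .
\]
We may assume that $\lambda_1\ge\lambda_2$, and that $q_1\le q_2$ if $\lambda_1=0$. In the latter case $\beta\ge2$ and $\bar c=0$.

If $\lambda_1>0$, put $t=\lambda_2/\lambda_1\in[0,1]$, $a=h_{122}^2$ and $b=h_{222}^2$. By \eqref{eq:trace}, $h_{11l}=-th_{22l}$. Hence
\begin{gather*}
C=(3+t^2)a+(1+3t^2)b,\qquad q_1=(1+t^2)a+2t^2b,\\
C\bar c=3\lambda_1^2\bigl\{(1-4t-t^2)a-t^2(1+4t-t^2)b\bigr\}.
\end{gather*}
Comparing the coefficients of $a$ and of $b$, we obtain
\begin{equation}\label{eq:qc}
\frac{q_1}C\le\frac{1+t^2}{3+t^2}\le\frac12,\qquad \bar c\le\lambda_1^2\max\{1-4t,-3t^2\}.
\end{equation}
Thus $\beta\ge2$ and $\bar c\le S$ in all cases. By \eqref{eq:B1},
\begin{equation}\label{eq:upper}
Q=C(S-2+\bar c)\le\frac{C^2}S\Bigl(1+\frac{\bar c}S\Bigr).
\end{equation}

We now bound $Q$ from below. By symmetry,
\[
Q\ge h_{1111}^2+h_{2222}^2+3h_{1122}^2+3h_{2211}^2+3\sum_{i\ge3}(h_{ii11}^2+h_{ii22}^2).
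\]
By \eqref{eq:ricci}, $h_{1122}\ge h_{2211}$. Since $3\lambda_1\ge\lambda_2$, the second identity in \eqref{eq:trace} gives
\[
\beta C\le-\lambda_1h_{1111}-3\lambda_2h_{2222}-\frac{3\lambda_1+\lambda_2}2(h_{1122}+h_{2211})-\sum_{i\ge3}\lambda_i(h_{ii11}+3h_{ii22}).
\]
The Cauchy--Schwarz inequality yields
\[
\beta^2C^2\le Q\Bigl\{\lambda_1^2+9\lambda_2^2+\frac{(3\lambda_1+\lambda_2)^2}6+\frac{10}3\sum_{i\ge3}\lambda_i^2\Bigr\}=\frac{10}3Q(S+d),
\]
where $d=-\frac14\lambda_1^2+\frac3{10}\lambda_1\lambda_2+\frac74\lambda_2^2$. In particular $S+d>0$, and \eqref{eq:upper} gives
\begin{equation}\label{eq:key}
\frac3{10}\beta^2\le\Bigl(1+\frac dS\Bigr)\Bigl(1+\frac{\bar c}S\Bigr).
\end{equation}

If $\lambda_1=0$, then $d=\bar c=0$. If $t\ge1/3$, then \eqref{eq:qc} gives $\bar c\le-3t^2\lambda_1^2$, so that
\[
d+\bar c\le\lambda_1^2\bigl(-\tfrac14+\tfrac3{10}t-\tfrac54t^2\bigr)<0 .
\]
In both cases the right side of \eqref{eq:key} is at most $1$, while the left side is at least $6/5$.

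If $t\le1/3$, then $q_1/C\le5/14$, so $\beta\ge16/7$ and the left side exceeds $3/2$. Put $y=\lambda_1^2(1-4t)/S\in[-1/3,1]$. Then $\bar c/S\le y$, and $d/S\le-y/4$ because $\frac3{10}t+\frac74t^2\le t$. So the right side is at most $(1-y/4)(1+y)\le3/2$. Each case contradicts \eqref{eq:key}.
\end{proof}

\begin{proposition}\label{prop:gap}
Every extremal array satisfies $S>(\sqrt{217}-11)/2$. If $n\le109$, it satisfies $S>2$.
\end{proposition}

\begin{proof}
We may assume that $S\le2$. Let $\lambda_1$ be the largest $\lambda_i$, and put
\[
y=H\lambda_1,\qquad c=\lambda_1^2(1-4/y).
\]
The coefficient $c_{ijk}$ is convex in each of its three variables separately. Its maximum on the cube $[1/H,\lambda_1]^3$ is therefore attained at a vertex. The values at the vertices are $c$ and the negative numbers $-3/H^2$, $(1-4y)/H^2$ and $-3\lambda_1^2$. Since $Q\ge0$ and $S\le2$, equation \eqref{eq:B1} forces $c\ge0$, that is, $y\ge4$, and
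\begin{equation}\label{eq:gap1}
Q\le C(S-2+c).
\end{equation}
On the other hand, \eqref{eq:ext} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:gap2}
Q\ge h_{1111}^2+3\sum_{i\ge2}h_{ii11}^2\ge\frac3{n+2}\Bigl(\sum_ih_{ii11}\Bigr)^2=\frac{3\lambda_1^2(y-1)^2}{n+2}.
\end{equation}

Summing $H\lambda_i\ge1$ gives $n\le H^2$. Since $\lambda_1^2\le2$, we have $(n+2)\lambda_1^2\le y^2+4\le(y+2)^2$. Hence
\[
Q\ge3\lambda_1^4\Bigl(\frac{y-1}{y+2}\Bigr)^2>3\lambda_1^4\Bigl(\frac{y-4}y\Bigr)^2=3c^2 .
\]
By \eqref{eq:gap1}, $C(2-S)<Cc-3c^2\le C^2/12$. Thus $S^2+11S-24>0$, which is the first assertion.

Since $S\le2$ and $C\le2$, inequality \eqref{eq:gap1} also gives $Q\le2c$. By \eqref{eq:gap2}, it follows that $y>4$ and
\[
\frac{2(n+2)}3\ge\frac{y(y-1)^2}{y-4}.
\]
On $y>4$, the right side is smallest at $y=3+\sqrt7$, where it equals $37+14\sqrt7>74$. Therefore $n>109$.
\end{proof}

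\section{Repeated principal curvatures}\label{sec:rep}

For a subspace $W\subset\RR^{n+1}$, let $\so(W)$ be the space of skew-symmetric endomorphisms that vanish on $W^\perp$. We say that a hypersurface is $\mathfrak g$-invariant if $KX$ is tangent to it for all $K\in\mathfrak g$.

\begin{proposition}\label{prop:sym}
Let $M^n$, $n\ge4$, be a self-shrinker with constant $S>1$ and at most three distinct principal curvatures at each point. Then some nonempty open subset of $M$ is of one of the following types:
\begin{enumerate}
\item[(a)] an open part of $M'\times\RR^m$, where $m\ge2$ and $M'$ is a self-shrinker with the same $S$ and at most two distinct principal curvatures;
\item[(b)] $\so(W)$-invariant, where $\dim W=n-1$;
\item[(c)] $\so(W_1)\oplus\so(W_2)$-invariant, where $W_2=W_1^\perp$ and $\dim W_1,\dim W_2\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
After shrinking $M$, the multiplicities are constant, and each principal curvature is either identically zero or nowhere zero. Let $\lambda$ be a principal curvature of multiplicity $m\ge2$, with eigendistribution $E$. It is classical that $E$ is integrable and that $\lambda$ is constant on its leaves. The leaves are open parts of round $m$-spheres if $\lambda\ne0$, and of $m$-planes if $\lambda\equiv0$; see \cite[Chapter 2]{CR}. By Lemma~\ref{lem:H}, $m<n$.

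\medskip\noindent\textbf{Step 1. The curvature spheres.}
To each point of $M$ attach the polynomial
\[
\Sigma(Y)=\frac\lambda2|Y-X|^2+\langle\nu,Y-X\rangle,\qquad Y\in\RR^{n+1}.
\]
It belongs to the space $\mathcal P$ spanned by the affine functions and, if $\lambda\ne0$, by $|Y|^2$. Its derivative along a tangent vector $v$ is
\[
\frac{v(\lambda)}2|Y-X|^2-\langle(\lambda-A)v,Y-X\rangle ,
\]
which vanishes for $v\in E$. So $\Sigma$ depends only on local coordinates $t_1,\dots,t_{n-m}$ of the leaf space. Write $\Sigma_a$, $\Sigma_{ab}$ for its derivatives in these coordinates.

Let $w_a\in E^\perp$ be the lift of $\partial/\partial t_a$, and put $v_a=(\lambda-A)w_a$. Then $\Sigma(X)=\Sigma_a(X)=0$, and the gradient of $\Sigma_a$ at $Y=X$ is $-v_a$. Differentiating $\Sigma_a(X)=0$ along $w_b$ gives
\[
\Sigma_{ab}(X)=\langle v_a,Nv_b\rangle,\qquad N=\bigl((\lambda-A)|_{E^\perp}\bigr)^{-1}.
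\]

Fix a leaf $L$. The Hessian of $\Sigma_a$ in $Y$ is a multiple of the identity, so the derivative of $v_a$ along $L$ lies in $E$. Hence $\langle v_a,v_b\rangle$ is constant on $L$. After a linear change of the $t_a$, the $v_a$ are orthonormal on $L$, and we identify $N$ with the matrix $(\Sigma_{ab}(X))$. Since $\Sigma$ vanishes on $L$, every element of $\mathcal P$ agrees on $L$ with an affine function. Thus $N$ is an affine function of $X\in L$. So is
\begin{equation}\label{eq:Hleaf}
H=\frac\lambda2|X|^2-\Sigma(0).
\end{equation}

\medskip\noindent\textbf{Step 2. All principal curvatures are constant on $L$.}
If there is only one other principal curvature, this follows from the constancy of $S$. Otherwise write the other two as $\lambda-x$ and $\lambda-y$, with multiplicities $p$ and $q$. On $L$, the point $(x,y)$ lies on the ellipse
\begin{equation}\label{eq:ellipse}
p(\lambda-x)^2+q(\lambda-y)^2=S-m\lambda^2>0 .
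\end{equation}
It suffices to show that $\ell_1=px+qy=n\lambda-H$ is constant on $L$.

Suppose that it is not. Then $\lambda\ne0$ by \eqref{eq:Hleaf}, and $\ell_1$ is nonconstant on some circular arc in $L$. Put $\ell_2=p/x+q/y=\tr N$. By Step 1, for a suitable angle $\theta$ on the arc,
\[
\ell_1=a+b\cos\theta,\quad b\ne0,\qquad \ell_2=a'+b'\cos\theta+c'\sin\theta .
\]
Eliminating $\theta$ gives a monic quadratic equation for $\ell_2$ whose coefficients are polynomials in $\ell_1$. This equation holds on an arc of the ellipse. Hence it holds at all points with $xy\ne0$ of the irreducible complex conic \eqref{eq:ellipse}. Consequently $\ell_2$ is locally bounded on the conic in $\mathbb C^2$.

For $x=0$, the two complex roots $y$ of \eqref{eq:ellipse} have sum $2\lambda\ne0$. So the conic contains a point $(0,y)$ with $y\ne0$, and $\ell_2$ has a pole there. This is a contradiction.

\medskip\noindent\textbf{Step 3. The matrix $N$ is constant on $L$.}
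By Step 2, $dH$ vanishes on every eigenspace of dimension at least two. By Lemma~\ref{lem:H}, some principal curvature is therefore simple. Thus either $N$ is a constant $1\times1$ matrix, or $N=aI+bP$ on $L$, where $a$ and $b\ne0$ are constants and $P$ is an orthogonal projection of rank one. In the second case $P$ is an affine function of $X$. By analyticity, its affine extension is a projection of rank one on the whole plane or sphere containing $L$.

On a plane, a bounded affine map is constant. On a sphere with center $o$, we have $P(Y)+P(2o-Y)=2P(o)$. So the range of $P(o)$ has dimension at most two and contains the range of every $P(Y)$. The projections of rank one in a fixed plane form a circle in an affine space of dimension two. Since $m+1\ge3$, the linear part of $P$ has a kernel, and the sphere has the same image as the ball it bounds. This image is a convex subset of a circle, and hence a point.

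\medskip\noindent\textbf{Step 4. The symmetry.}
The elements of $\mathcal P$ that are constant on $L$ form a space $\mathcal V$ of dimension $n-m+2$. The functions $1,\Sigma,\Sigma_1,\dots,\Sigma_{n-m}$ form a basis of $\mathcal V$, because $\nu,v_1,\dots,v_{n-m}$ are independent. By Step 3, $\Sigma_{ab}\in\mathcal V$ for every leaf. So the $t$-derivatives of this basis lie in $\mathcal V$, and $\mathcal V$ does not depend on the leaf. It follows that the affine spans of the leaves are all translates of one subspace $W$.

If $\lambda\equiv0$, we are in case (a). If $\lambda\ne0$, then $\dim W=m+1$, and $|X|$ is constant on each leaf by \eqref{eq:Hleaf} and Step 2. Hence $M$ is $\so(W)$-invariant. If $m\ge n-2$, this gives (b).

It remains to consider two nonzero repeated principal curvatures and one simple one. Let $W_1,W_2$ be the corresponding subspaces, so that $\dim W_1+\dim W_2=n+1$. Let $\pi_1$ be the projection onto $W_1$, and put $z=\pi_1X$. The leaves of the second foliation are orthogonal to $W_1\cap z^\perp$, so $z/|z|$ is constant on them. Hence $\pi_1W_2\subset\RR z$ at every point. Since $z/|z|$ varies along the first foliation, $\pi_1W_2=0$. This gives (c).
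\end{proof}

\begin{proposition}\label{prop:rot}
Let $n\ge4$ and $S>1$. If $\mathfrak g$ is as in {\rm(b)} or {\rm(c)} above, there is no $\mathfrak g$-invariant self-shrinker, complete or not, with $|A|^2\equiv S$.
\end{proposition}

\begin{proof}
Suppose that there is one. Its jets belong to $\cZ=\cZ(n,S,\mathfrak g)$.

We first record some formulas. Let $\so(W)\subset\mathfrak g$, let $\pi$ be the projection onto $W$, and put $z=\pi X$ and $r=|z|$. At a formal solution with $r>0$, the invariance says that $\pi\nu=\lambda z$ to infinite order, where $\lambda=\langle\nu,z\rangle/r^2$. Thus $E=W\cap z^\perp$ is tangent. Differentiation gives $A=\lambda$ on $E$ and
\begin{equation}\label{eq:rot1}
\nabla\lambda=r^{-1}(A-\lambda)\nabla r .
\end{equation}
We differentiate the relation $A|_E=\lambda$ and use that $z/r$ has zero derivative along $E^\perp$. For indices $\alpha,\beta,\gamma$ in $E$ and $a,b$ in $E^\perp$, this gives
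\begin{equation}\label{eq:rot2}
h_{\alpha\beta a}=\delta_{\alpha\beta}\,e_a(\lambda),\qquad h_{\alpha ab}=h_{\alpha\beta\gamma}=0 .
\end{equation}
Also $X^\top\in E^\perp$, and for every tangent vector $v$,
\begin{equation}\label{eq:rot3}
\tfrac12\nabla^2r^2(v,v)=|\pi v|^2-\langle z,\nu\rangle h(v,v).
\end{equation}

\medskip\noindent\textbf{Case (b).}
Here $\dim E^\perp=2$ and $\sup_{\cZ}r>0$. Let $e_1,e_2$ span $E^\perp$.

Suppose that $r$ is unbounded. Take the sequence of Proposition~\ref{prop:seq}(i), with $e_2=e$. By \eqref{eq:rot1}, $\nabla\lambda\to0$. Together with \eqref{eq:rot2} and $\nabla_{e_2}h\to0$, this shows that all components of $\nabla h$ other than $h_{111}$ tend to zero. Since $\nabla H\to0$, so does $h_{111}$. This contradicts $|\nabla h|^2=C>0$.

Suppose that $r$ is bounded, and take the sequence of Proposition~\ref{prop:seq}(ii). Then $z^\top=r\nabla r\to0$, so we can choose the normals with $\langle z,\nu\rangle\to\sup r>0$. By \eqref{eq:rot3}, the limit of $h$ is nonnegative. By \eqref{eq:rot1} and \eqref{eq:rot2}, the limit of $\nabla h$ is supported on $E^\perp$. This contradicts Proposition~\ref{prop:plane}.

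\medskip\noindent\textbf{Case (c).}
Write $\dim W_1=m+1$ and $\dim W_2=p+1$, so that $m,p\ge2$ and $m+p=n-1$. Let $\pi_i$ be the projection onto $W_i$, and put $x=|\pi_1X|$, $y=|\pi_2X|$.

We claim that $xy>0$ on $\cZ$. Let $K\in\mathfrak g$ vanish at the base point of a formal solution. On the jets of functions of each finite order at that point, the vector field $KX$ preserves the ideal of the hypersurface. Hence the rotations $e^{tK}$ preserve the formal solution. If $x=y=0$, then $\nu$ is fixed by $SO(W_1)\times SO(W_2)$, which is impossible. If, say, $y=0<x$, then $\nu=\pm X/x$, and the cubic form $\nabla h$ on $\RR^m\oplus\RR^{p+1}$ is invariant under $SO(m)\times SO(p+1)$. Every vector lies in the same orbit as its negative, so $\nabla h=0$. This contradicts $C>0$ and proves the claim.

Thus every formal solution has principal curvatures $\lambda$ and $\mu$ on the two spaces $W_i\cap(\pi_iX)^\perp$, and a principal curvature $\kappa$ in the remaining direction $e_1$. Let a prime denote the derivative along $e_1$. Then $x'^2+y'^2=1$. By \eqref{eq:H}, \eqref{eq:trace}, \eqref{eq:rot1} and \eqref{eq:rot2},
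\begin{gather}
\lambda'=(\kappa-\lambda)\frac{x'}x,\qquad\mu'=(\kappa-\mu)\frac{y'}y,\qquad C=h_{111}^2+3m\lambda'^2+3p\mu'^2,\label{eq:c1}\\
h_{111}+m\lambda'+p\mu'=\kappa(xx'+yy'),\qquad \kappa h_{111}+m\lambda\lambda'+p\mu\mu'=0 .\label{eq:c2}
\end{gather}
The vector $X^\top$ is parallel to $e_1$, and $|\nabla_{e_1}h|^2\ge C/3$. By Proposition~\ref{prop:seq}(i), $|X|$ is bounded. So $\cZ$ is compact, and we may apply Proposition~\ref{prop:max} to $|X|^2$ and to $x^2$.

At a maximum of $|X|^2$, we may take $X=R\nu$ with $R>0$. Then $H=R$, $\lambda=\mu=1/R$ and $\kappa\ge1/R$. From $R=\kappa+(n-1)/R$ we get $n-1<R^2$ and $S-1=\kappa(\kappa-1/R)$. Hence $\kappa>1/R$. Now \eqref{eq:c2} gives $h_{111}=0$ and $m\lambda'+p\mu'=0$. Since $(x',y')=\pm(-y,x)/R$, the last equation says that $my^2=px^2$. By \eqref{eq:c1},
\[
S(S-1)=3\Bigl(\kappa-\frac1R\Bigr)^2\frac{n-1}{R^2}<3(S-1).
\]
Thus $S<3$.

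At a maximum of $x^2$, we have $x'=0$ and may take $\nu=\pi_1X/x$. Then $H=x$, $\lambda=1/x$, $\mu=0$ and $\lambda'=0$, while $\kappa\ge0$ by \eqref{eq:rot3}. From $x=\kappa+m/x$ we get $S-1=\kappa(\kappa-1/x)$. Hence $\kappa>1/x$. Now \eqref{eq:c2} gives $h_{111}=0$ and $y^2=p$. By \eqref{eq:c1},
\[
S(S-1)=3\kappa^2>3(S-1).
\]
Thus $S>3$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first exclude $S>1$, by induction on $n$. For $n\le3$, we may take a product with $\RR^{3-n}$ and assume that $n=3$. The jets of $M$ show that $\cZ=\cZ(3,S,0)$ is nonempty.

Suppose that $|X|$ is unbounded on $\cZ$. Proposition~\ref{prop:seq}(i) gives an admissible array with $\lambda_3=0$, $h_{3jk}=0$ and $h_{11k}+h_{22k}=0$. We exclude it as in \cite[Proposition 3.1]{FY}. If $\lambda_1\ne\lambda_2$, the first identity in \eqref{eq:trace} forces $h_{ijk}=0$ for all indices, although $C>0$. If $\lambda_1=\lambda_2$, then \eqref{eq:B1} gives $Q=C(S-2-3S/2)<0$.

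Hence $\cZ$ is compact. By Proposition~\ref{prop:max}, a maximum of $f$ on $\cZ$ gives an extremal array satisfying \eqref{eq:B2}. This contradicts Proposition~\ref{prop:FY}.

For $n\ge4$, apply Proposition~\ref{prop:sym} to the given open set. Case (a) is excluded by the induction hypothesis, and cases (b) and (c) by Proposition~\ref{prop:rot}.

Therefore $S\in\{0,1\}$, and $\nabla h=0$ by \eqref{eq:trace}. A connected Euclidean hypersurface with $\nabla h=0$ is an open part of a hyperplane or of a product $\SSS^k(R)\times\RR^{n-k}$ \cite{Lawson}. The equation $H=\langle X,\nu\rangle$ forces the hyperplane, or the axis of the product, to contain the origin, and gives $R^2=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose first that $X$ is bounded. The sectional curvature of $M$ is bounded, so Omori's maximum principle \cite{Omori} gives a sequence of points along which $\nabla f\to0$ and $\nabla^2f\le o(1)g$. By Lemma~\ref{lem:compact}, the jets at these points subconverge in $\cZ(n,S,0)$. The limit gives an extremal array, and Proposition~\ref{prop:gap} applies.

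Now suppose that $X$ is unbounded and $M$ has polynomial volume growth. We construct a complete self-shrinker of dimension $n-1$ with polynomial volume growth and the same $S$. The theorem then follows by induction, since the dimension cannot drop to zero when $S>0$. The construction is the standard dimension reduction based on Huisken's monotonicity formula \cite{Huisken}; compare \cite{CM}.

Put $c=\sqrt{nS}$, so that $|X^\perp|\le c$. Choose $p(1)\in M$ with $|X(p(1))|>c$, and solve $p'(s)=X^\top/s$. The solution exists for all $s\ge1$, because $M$ is complete and $|X^\top|\le|X|$. We have
\[
\frac d{ds}\frac{X(p(s))}s=-\frac{X^\perp}{s^2}.
\]
Hence $X(p(s))/s$ converges to a vector $a$, and $|X(p(s))-sa|\le c$ for all $s\ge1$. Taking $s=1$ shows that $a\ne0$.

Put $\rho_s=e^{-|X-sa|^2/2}$. The self-shrinker equation gives
\[
\operatorname{div}(\rho_sa^\top)=\bigl(s|a^\top|^2-\langle X,a\rangle\bigr)\rho_s .
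\]
Polynomial volume growth allows us to integrate this identity and to differentiate under the integral sign. We obtain
\[
\frac d{ds}\int_M\rho_s=\int_M\langle X-sa,a\rangle\rho_s=-\frac1s\int_M|sa^\perp|^2\rho_s .
\]
Since $\int_1^\infty ds/s=\infty$, there are $s_j\to\infty$ with $\int_M|s_ja^\perp|^2\rho_{s_j}\to0$.

Consider the immersions $X_j=X-s_ja$, based at $p(s_j)$. They satisfy $|X_j(p(s_j))|\le c$ and
\[
H-\langle X_j,\nu\rangle=s_j\langle a,\nu\rangle .
\]
By Lemma~\ref{lem:compact}, all derivatives of their second fundamental forms are uniformly bounded. So a subsequence converges smoothly, in the pointed sense, to a complete immersion $X_\infty$ with the same $S$. By the choice of $s_j$, the limit is a self-shrinker and $a$ is everywhere tangent to it. Its Gaussian volume is at most $\int_M\rho_1$.

The function $\langle X_\infty,a\rangle$ has a nonzero parallel gradient, so the limit splits as $M'\times\RR a$. The factor $M'$ is a complete self-shrinker with the same $S$ and finite Gaussian volume. For complete self-shrinkers, finite Gaussian volume is equivalent to polynomial volume growth \cite{CZ}. This completes the construction and the proof.
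\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{CR} T. E. Cecil and P. J. Ryan, \emph{Geometry of hypersurfaces}, Springer, 2015.

\bibitem{Chang} S. Chang, \emph{On closed hypersurfaces of constant scalar curvatures and mean curvatures in $S^{n+1}$}, Pacific J. Math. \textbf{165} (1994), 67--76.

\bibitem{CLWgap} Q.-M. Cheng, F. Li and G. Wei, \emph{Complete self-shrinkers with scalar curvature bounded below}, arXiv:2611.14047.

\bibitem{CLWf3} Q.-M. Cheng, F. Li and G. Wei, \emph{Rigidity of complete self-shrinkers}, arXiv:2611.19462.

\bibitem{CO} Q.-M. Cheng and S. Ogata, \emph{2-dimensional complete self-shrinkers in $\RR^3$}, Math. Z. \textbf{284} (2016), 537--542.

\bibitem{CW} Q.-M. Cheng and G. Wei, \emph{A gap theorem of self-shrinkers}, Trans. Amer. Math. Soc. \textbf{367} (2015), 4895--4915.

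\bibitem{CWY} Q.-M. Cheng, G. Wei and W. Yano, \emph{The second gap on complete self-shrinkers}, Proc. Amer. Math. Soc. \textbf{151} (2023), 339--348.

\bibitem{CCL} X. Cheng, Y. Chen and T. Li, \emph{Local rigidity of constant mean curvature hypersurfaces in space forms (II)}, arXiv:2609.13949.

\bibitem{CZ} X. Cheng and D. Zhou, \emph{Volume estimate about shrinkers}, Proc. Amer. Math. Soc. \textbf{141} (2013), 687--696.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. \textbf{175} (2012), 755--833.

\bibitem{DX} Q. Ding and Y. L. Xin, \emph{The rigidity theorems of self-shrinkers}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5067--5085.

\bibitem{FY} Y. Fu and D. Yang, \emph{Complete self-shrinkers with constant norm of the second fundamental form in $\RR^4$}, arXiv:2610.24964.

\bibitem{GZ} S. Guan and Y. Zhao, \emph{Rigidity of three-dimensional self-shrinkers with constant norm of the second fundamental form}, arXiv:2610.18947.

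\bibitem{Huisken} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{Lawson} H. B. Lawson, \emph{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. \textbf{89} (1969), 187--197.

\bibitem{LZ} F. Li and Y. Zhao, \emph{Rigidity theorems for self-shrinkers of the mean curvature flow}, arXiv:2607.04297.

\bibitem{Omori} H. Omori, \emph{Isometric immersions of Riemannian manifolds}, J. Math. Soc. Japan \textbf{19} (1967), 205--214.

\bibitem{QT} C. Qian and Y. Tao, \emph{On the Bryant conjecture for minimal hypersurfaces in $S^4$}, arXiv:2610.00886.

\bibitem{Tressl} M. Tressl, \emph{A structure theorem for differential algebras}, Banach Center Publ. \textbf{58} (2002), 201--206.

\bibitem{Tressl2} M. Tressl, \emph{The uniform companion for large differential fields of characteristic 0}, Trans. Amer. Math. Soc. \textbf{357} (2005), 3933--3951.

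\bibitem{Pre} \emph{Complete self-shrinkers with bounded the second fundamental form in $\RR^{n+1}$}, preprint, arXiv:2306.10343.

\end{thebibliography}

\end{document}
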